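# A short proof of the Silvestre–Sirakov boundary regularity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestre and Sirakov proved that viscosity solutions of two-sided Pucci inequalities are $C^{1,\alpha}$ on the boundary. They also proved that viscosity solutions of uniformly elliptic equations $F(D^2u,Du,x)=f$ are $C^{2,\alpha}$ on the boundary, with no convexity assumption. We give a short proof of both theorems at full strength, quoting only standard interior results. The first follows by iterating one comparison with explicit quadratic polynomials. For the second, we fit an approximation to $d$ values of the solution and to the equation at the boundary point, and we control the error by a single blow-up.

## 1. The theorems

Write $x=(x',x_d)\in\mathbb R^d$. Let $\Omega$ be a domain with $0\in\partial\Omega$, and put $\Omega_r=\Omega\cap B_r$ and $\Gamma_r=\partial\Omega\cap B_r$. Solutions are viscosity solutions, continuous up to the boundary. Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. We write $u\in S^*(K,L)$ if

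$$\mathcal M^+(D^2u)+K|Du|\ge -L,\qquad \mathcal M^-(D^2u)-K|Du|\le L .$$

We call $\Omega$ a $C^{k,\alpha}$ domain if each $y\in\Gamma_{1/2}$ has a chart of the following kind. After a rigid motion taking $y$ to $0$, the domain coincides in a ball $B_{r_0}$ with $\{x_d>\gamma(x')\}$, where $\gamma(0)=0$ and $D\gamma(0)=0$. The radius $r_0$ and a bound for $\|\gamma\|_{C^{k,\alpha}}$ are independent of $y$. As usual, dependence on $\Omega$ means dependence on these two numbers. In a chart, we write the boundary values as $g(x')=u(x',\gamma(x'))$.

**Theorem A.** *There is $\alpha_0=\alpha_0(d,\lambda,\Lambda)\in(0,1)$ such that the following holds for $0<\alpha\le\alpha_0$. Let $\Omega$ be a $C^{1,\alpha}$ domain, let $u\in S^*(K,L)$ in $\Omega_1$, and let $g=u|_{\Gamma_1}\in C^{1,\alpha}$. Put*
$$W=\|u\|_{L^\infty(\Omega_1)}+L+\|g\|_{C^{1,\alpha}(\Gamma_1)}.$$
*Then there is $G:\Gamma_{1/2}\to\mathbb R^d$ with $\|G\|_{C^\alpha}\le CW$ and*
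$$|u(x)-u(y)-G(y)\cdot(x-y)|\le CW|x-y|^{1+\alpha}\qquad(x\in\Omega_1,\ y\in\Gamma_{1/2}).$$
*Here $C=C(d,\lambda,\Lambda,K,\alpha,\Omega)$.*

We write $Du(y)=G(y)$. For the second theorem, $F$ satisfies $F(0,0,x)=0$ and

$$\mathcal M^-(M-N)-K|p-q|\le F(M,p,x)-F(N,q,x)\le\mathcal M^+(M-N)+K|p-q|,\tag{H1}$$

$$|F(M,p,x)-F(M,p,y)|\le \bar C\,|x-y|^\alpha(|M|+|p|).\tag{H2}$$

**Theorem B.** *Let $0<\alpha<\alpha_0$, let $\Omega$ be a $C^{2,\alpha}$ domain, and assume (H1) and (H2). Let $F(D^2u,Du,x)=f$ in $\Omega_1$, with $f\in C^\alpha$ and $g=u|_{\Gamma_1}\in C^{2,\alpha}$. Put*
$$W=\|u\|_{L^\infty(\Omega_1)}+\|f\|_{C^\alpha(\Omega_1)}+\|g\|_{C^{2,\alpha}(\Gamma_1)}.$$
*Then there is a symmetric matrix field $H$ on $\Gamma_{1/2}$ with $\|H\|_{C^\alpha}\le CW$ such that, for $x\in\Omega_1$ and $y\in\Gamma_{1/2}$,*
$$F(H(y),Du(y),y)=f(y),$$
$$\big|u(x)-u(y)-Du(y)\cdot(x-y)-\tfrac12H(y)(x-y)\cdot(x-y)\big|\le CW|x-y|^{2+\alpha}.$$
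*Here $C=C(d,\lambda,\Lambda,K,\bar C,\alpha,\Omega)$.*

For data with an arbitrary Hölder exponent $\bar\alpha$, take $\alpha=\frac12\min(\alpha_0,\bar\alpha)$. This gives Theorems 1.1 and 1.2 of Silvestre and Sirakov [SS]. Their Theorem 1.3 is an application of Theorem B and Savin's small perturbation theorem, and we do not repeat that deduction.

## 2. Earlier proofs, and what is new

Krylov [K] proved the a priori estimates for classical solutions. Safonov and Caffarelli simplified the first-order estimate for a flat boundary and zero data; see [GT, Theorem 9.31]. For viscosity solutions there are three lines of argument.

**Model estimate and perturbation.** The proof of Theorem A in [SS] flattens the boundary and treats zero data by a Lipschitz estimate, a Hopf lemma and an iteration. It reaches general data by compactness and a second iteration.

The proof of Theorem B there starts from global $C^{1,\alpha}$ regularity and establishes a flat $C^{2,\alpha}$ model estimate [SS, Lemma 4.1]. This requires commuting mixed derivatives at the boundary and a separate barrier argument for the second normal derivative. Auxiliary Dirichlet problems, a sup-convolution approximation lemma and a third iteration then give the general case.

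The simplest versions of this approach that I know are due to Lian and Zhang [LZ1, LZ2] and to Lian, Wang and Zhang [LWZ]. They avoid flattening. At each of the two orders they still use a flat model estimate, a compactness lemma and an iteration. The second-order model estimate is quoted from [SS] in [LZ1], and simpler proofs of the parabolic model estimates are given in [LZ2].

**Direct barriers, at first order.** Wang [W, Part II] and Ma and Wang [MW] treat curved boundaries and nonzero data, without gradient terms. They combine several barriers with the Alexandrov–Bakelman–Pucci estimate; see the account in [BMW]. Related proofs [H, LiZ] propagate bounds $a_kx_d-c_k\le u\le b_kx_d+c_k$ through coupled recurrences.

**Blow-up.** Ros-Oton and Serra [RS] prove a nonlocal analogue by blow-up and a half-space Liouville theorem. They remark that their method can also be used for second-order equations. Their argument starts from a flat, zero-data estimate. It then raises the Hölder exponent of $u/x_d^s$ in successive rounds, and its Liouville theorem assumes growth control of a Hölder seminorm.

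**What is new.** The contribution of this note is the proof, which makes two simplifications.

1. Theorem A is reduced to one elementary lemma. The single bound $|u|\le x_d+\eta$ reproduces itself after we subtract $\pm3\eta x_d$ and rescale. The same step absorbs the curved boundary, the boundary data and the gradient term. There is no preliminary flat or zero-data case, no compactness, and no system of recurrences.

2. Theorem B needs no second-order model estimate, no auxiliary Dirichlet problem and no bootstrap. We choose the approximations by interpolation, in such a way that a blow-up limit of the error must vanish identically. Theorem A supplies both the boundary compactness and this vanishing, using only sup-norm bounds.

The quadratic barrier is of the type used by Caffarelli, and the use of linear bounds with an additive error comes from the barrier proofs above. Blowing up at a worst scale follows Simon [Si] and [RS]. The use of tangential differences in a Liouville theorem also follows [RS].

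Several of the cited papers allow weaker hypotheses than [SS], such as unbounded coefficients or Dini data. We do not pursue these extensions.

## 3. Preliminaries

We use three standard interior facts.

**(I1) Krylov–Safonov Harnack inequality.** Let $U$ be open and connected, and let $T\subset U$ be compact. If $0\le w\in S^*(1,L)$ in $U$, then
$$\sup_Tw\le C_H\big(\inf_Tw+L\big),\qquad C_H=C_H(d,\lambda,\Lambda,T,U)\ge1.$$
Consequently, uniformly bounded families in $S^*(1,1)$ are locally equicontinuous. See [CC, Chapter 4], and [T] or [W, Part I] for the gradient term.

**(I2) Constant-coefficient equations.** Let $F=F(M)$ satisfy (H1) and $F(0)=0$. The difference of two solutions of $F(D^2v)=0$ belongs to $S^*(0,0)$ [CC, Theorem 5.3]. A solution in $B_r(x)$ is $C^1$ and satisfies $|Dv(x)|\le Cr^{-1}\sup_{B_r(x)}|v|$ [CC, Corollary 5.7].

The book [CC] normalizes ellipticity differently, so a literal quotation gives the Pucci constants $\lambda/d$ and $d\Lambda$ here. One may compute $\alpha_0$ with those constants, and nothing else changes.

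**(I3) Stability.** Viscosity solutions are preserved under locally uniform convergence of the solutions and the operators [CIL, §6].

**Reduction to one boundary point.** Let $k=1$ for Theorem A and $k=2$ for Theorem B. To prove the estimates, it suffices to find for each $y\in\Gamma_{1/2}$ a polynomial $P_y$ of degree at most $k$, with coefficients bounded by $CW$, such that

$$|u(x)-P_y(x)|\le CW|x-y|^{k+\alpha}\tag{1}$$

for $x\in\Omega$ within a fixed distance of $y$.

Indeed, (1) then holds on all of $\Omega_1$ with a larger $C$. Given $y,z\in\Gamma_{1/2}$, put $r=|y-z|$. The set $\Omega_1\cap B_r(y)$ contains a ball of radius $cr$, and on that ball $|P_y-P_z|\le CWr^{k+\alpha}$. Equivalence of norms on polynomials gives $|D^kP_y-D^kP_z|\le CWr^\alpha$. This is the Hölder bound for $G$ or $H$.

## 4. Proof of Theorem A

Set
$$R=2\sqrt{d\Lambda/\lambda},\qquad Z_r=\{|x'|<Rr,\ |x_d|<r\},\qquad h(x)=\frac{2|x'|^2}{R^2}-x_d^2 .$$
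Then $\mathcal M^+(D^2h)\le-\lambda$, and $|Dh|\le4$ in $Z_1$.

Let $C_H$ be the constant in (I1) for $T=\{|x'|\le R,\ x_d=1\}$ and $U=Z_2\cap\{x_d>1/2\}$. Define $\eta,\rho,\varepsilon,\alpha_0$ by
$$\eta=\frac1{11C_H},\qquad \rho=\frac1{100},\qquad \varepsilon=\frac{\eta\min(\lambda,1)}{200},\qquad \rho^{\alpha_0}=1-\eta .$$
Fix $\alpha\in(0,\alpha_0]$ and put $A=2/(1-\rho^\alpha)$.

Let $\gamma$ be continuous and let $V=Z_2\cap\{x_d>\gamma(x')\}$. Call the pair $(u,\gamma)$ *normalized* if

- **(a)** $u\in S^*(\varepsilon,\varepsilon)$ in $V$;
- **(b)** $|g(x')|+A|\gamma(x')|\le\varepsilon\,\big(|x'|/(2R)\big)^{1+\alpha}$ for $|x'|<2R$, where $g(x')=u(x',\gamma(x'))$;
- **(c)** $|u|\le x_d+\eta$ in $V$.

**Lemma 1.** *Let $(u,\gamma)$ be normalized. Put $a=3\eta$ if $u(e_d)\ge0$, and $a=-3\eta$ otherwise. Then the pair*
$$\tilde u(x)=\frac{u(\rho x)-a\rho x_d}{\rho^{1+\alpha}},\qquad \tilde\gamma(x')=\frac{\gamma(\rho x')}{\rho}$$
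*is normalized.*

*Proof.* Replacing $u$ by $-u$ if necessary, assume $u(e_d)\ge0$. The function $u+x_d+\eta$ is nonnegative, belongs to $S^*(\varepsilon,2\varepsilon)$ in $U\subset V$, and is at least $1$ at $e_d$. By (I1) it is at least $11\eta-2\varepsilon\ge10\eta$ on $T$. Thus

$$u\ge-1+9\eta\quad\text{on }T.\tag{2}$$

We claim that in $V\cap Z_1$

$$\psi_-:=-x_d+\eta(4x_d-5h)-\varepsilon\ \le\ u\ \le\ x_d+\eta(2x_d+h)+\varepsilon=:\psi_+ .\tag{3}$$

First we check (3) on the three parts of the boundary.

- *On the top,* $x_d=1$ and $h\ge-1$. Hence $\psi_-\le-1+9\eta$ and $\psi_+\ge1+\eta$. Use (2) and (c).
- *On the side,* $h=2-x_d^2$ and $-\varepsilon\le x_d\le1$. Hence $4x_d-5h\le-1$ and $2x_d+h\ge1$. Use (c).
- *On the graph,* $h\ge-|x_d|$, and (b) gives $|u|+2|x_d|\le\varepsilon$. Since $9\eta\le1$, we get $\psi_-\le2|x_d|-\varepsilon\le-|u|$ and $\psi_+\ge\varepsilon-2|x_d|\ge|u|$.

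In $Z_1$ we have $|D\psi_\pm|\le3$. Since $4\varepsilon<\eta\lambda$,
$$\mathcal M^+(D^2\psi_+)+\varepsilon|D\psi_+|\le-\eta\lambda+3\varepsilon<-\varepsilon,$$
$$\mathcal M^-(D^2\psi_-)-\varepsilon|D\psi_-|\ge5\eta\lambda-3\varepsilon>\varepsilon .$$
By (a) and the definition of viscosity solution, neither $u-\psi_+$ nor $\psi_--u$ has an interior maximum. This proves (3).

Now subtract $3\eta x_d$ from (3). In $V\cap Z_{2\rho}$ we have $h\le8\rho^2$, so
$$|u-3\eta x_d|\le(1-\eta)x_d+40\eta\rho^2+\varepsilon\le(1-\eta)(x_d+\eta\rho).$$
The last step uses $40\eta\rho^2+\varepsilon\le\frac9{10}\eta\rho$ and $\eta\le\frac1{11}$. Since $1-\eta\le\rho^\alpha$, this gives (c) for $\tilde u$.

For (a), note that $\tilde u\in S^*(\rho\varepsilon,\,2\rho^{1-\alpha}\varepsilon)$ and $2\rho^{1-\alpha}\le2\rho/(1-\eta)<1$.

For (b), the inequality $|a|+A\rho^\alpha\le A$ gives
$$|\tilde g(x')|+A|\tilde\gamma(x')|\le\rho^{-1-\alpha}\big(|g(\rho x')|+A|\gamma(\rho x')|\big)\le\varepsilon\,\big(|x'|/(2R)\big)^{1+\alpha}.\qquad\square$$

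*Proof of Theorem A.* Suppose first that $(u,\gamma)$ is normalized. Applying Lemma 1 $k$ times and using (c), we get
$$|u-a_kx_d|\le3\rho^{k(1+\alpha)}\quad\text{in }V\cap Z_{2\rho^k},\qquad a_k=\sum_{j=0}^{k-1}\pm3\eta\rho^{j\alpha}.$$
The series converges to some $a_\infty$, with $|a_\infty-a_k|\le A\rho^{k\alpha}$. Given $x\in V$, choose $k$ with $x\in Z_{2\rho^k}\setminus Z_{2\rho^{k+1}}$. We obtain

$$|u(x)-a_\infty x_d|\le C|x|^{1+\alpha},\qquad |a_\infty|\le A.\tag{4}$$

In general, divide $u$ by $W$, pass to the chart at $y$, and put $v=u-g(0)-Dg(0)\cdot x'$. For a constant $C_1$ with the allowed dependence,
$$|v|\le C_1,\qquad v\in S^*(K,C_1),\qquad |v(x',\gamma(x'))|+|\gamma(x')|\le C_1|x'|^{1+\alpha}.$$
Consider
$$u_0(x)=\frac{\eta}{2C_1}\,v(rx),\qquad \gamma_0(x')=\frac{\gamma(rx')}r.$$
Then $u_0\in S^*(Kr,r^2)$, and the left side of (b) is at most $Cr^\alpha|x'|^{1+\alpha}$. So (a) and (b) hold for a fixed small $r$. Condition (c) holds because $|u_0|\le\eta/2$ and $x_d\ge-\varepsilon$ above the graph. Now (4), applied to $u_0$, gives (1) with $k=1$. $\square$

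## 5. A uniqueness lemma in the half-space

Fix the $d$ points
$$z_i=\tfrac12(e_d+e_i)\quad(1\le i<d),\qquad z_d=\tfrac12e_d .$$
They lie in $B_1$ and affinely span the hyperplane $\{x_d=1/2\}$.

**Lemma 2.** *Let $0<\alpha<\alpha_0$, and let $F=F(M)$ satisfy (H1) and $F(0)=0$. Suppose that $F(D^2v)=0$ and $|v(x)|\le C(1+|x|)^{2+\alpha}$ in $\{x_d>0\}$. If $v$ vanishes on $\{x_d=0\}$ and at $z_1,\dots,z_d$, then $v\equiv0$.*

*Proof.* Write $B_s^+=B_s\cap\{x_d>0\}$. Suppose that $w\in S^*(0,0)$ in the half-space and that $w$ vanishes on its boundary. Theorem A with exponent $\alpha_0$, applied to $w(s\,\cdot)$, gives for $x\in B_{s/2}^+$

$$|w(x)|\le C\,\frac{x_d}{s}\,\sup_{B_s^+}|w|,\qquad |w(x)-\partial_dw(0)\,x_d|\le C\Big(\frac{|x|}s\Big)^{1+\alpha_0}\sup_{B_s^+}|w| .\tag{5}$$

The first inequality, with $w=v$ and $s=2+2|x|$, yields $|v(x)|\le Cx_d(1+|x|)^{1+\alpha}$. The interior gradient estimate (I2) in $B_{x_d}(x)$ then gives $|Dv(x)|\le C(1+|x|)^{1+\alpha}$.

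Fix a vector $\xi$ with $\xi_d=0$. The function $w=v(\cdot+\xi)-v$ lies in $S^*(0,0)$ by (I2), vanishes on the boundary, and satisfies $\sup_{B_s^+}|w|=O(s^{1+\alpha})$. Letting $s\to\infty$ in the second inequality of (5), we get
$$v(x+\xi)-v(x)=b(\xi)\,x_d$$
for some number $b(\xi)$.

This identity shows that $b$ is additive and continuous, hence linear. Since $v(z_i)=v(z_d)$, we have $b(e_i/2)=0$ for $i<d$, so $b=0$. Thus $v$ depends only on $x_d$, and its equation reduces to $v''=0$ in the viscosity sense. Hence $v$ is affine. It vanishes at $x_d=0$ and $x_d=1/2$, so $v\equiv0$. $\square$

## 6. Proof of Theorem B

Pass to the chart at $y$ and replace $u$ by $u(r_1x)/N$, where $r_1$ is a fixed small number and $N$ is a fixed large multiple of $W$. The new operator is
$$r_1^2N^{-1}F(Nr_1^{-2}M,\ Nr_1^{-1}p,\ r_1x).$$
It has the same $\lambda$ and $\Lambda$, while $K$ and $\bar C$ become $Kr_1$ and $\bar Cr_1^\alpha$. We may therefore assume that $y=0$, that $\Omega_1=B_1\cap\{x_d>\gamma(x')\}$, and that

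$$\|u\|_{L^\infty},\ \|f\|_{C^\alpha},\ \|g\|_{C^{2,\alpha}},\ \bar C\ \le1,\qquad K\le\lambda,\qquad \|\gamma\|_{C^{2,\alpha}}\le\frac{\lambda}{8d\Lambda}.\tag{6}$$

From now on, constants depend only on $d,\lambda,\Lambda,\alpha$. The scales $r,s,\sigma$ range over $\{1,\frac12,\frac14,\dots\}$.

Put $\delta(x)=x_d-\gamma(x')$. For an affine function $\ell$, write $|\ell|_s=|\ell(0)|+s|D\ell|$. The function $\phi=g(x')+\delta\ell$ equals $u$ on $\Gamma_1$, and $\|\phi\|_{C^{2,\alpha}(B_1)}\le C(1+|\ell|_1)$.

**Step 1: interpolation.** For each $r$ there is an affine $\ell_r$, with $|\ell_r|_1\le Cr^{-2}$, such that $\phi_r=g+\delta\ell_r$ satisfies

$$\phi_r(rz_i)=u(rz_i)\quad(1\le i\le d),\qquad F(D^2\phi_r(0),D\phi_r(0),0)=f(0).\tag{7}$$

To see this, note that $\delta(rz_i)\ge r/4$. Let $\ell^0$ be the affine function of $x'$ that agrees with $(u-g)/\delta$ at the points $rz_i$. Then $|\ell^0|_1\le Cr^{-2}$, and the first $d$ conditions hold for $\ell_r=\ell^0+t(x_d-r/2)$ with any $t\in\mathbb R$.

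At the origin, the function $\delta(x)(x_d-r/2)$ has gradient $-\frac r2e_d$ and Hessian $2e_d\otimes e_d+\frac r2D^2\gamma(0)$. By (H1) and (6), the quantity $F(D^2\phi_r(0),D\phi_r(0),0)-f(0)$ is therefore continuous and increasing in $t$, with slope at least
$$2\lambda-\tfrac12d\Lambda|D^2\gamma(0)|-\tfrac12K\ge\lambda.$$
Its absolute value at $t=0$ is at most $Cr^{-2}$. So it vanishes for some $|t|\le Cr^{-2}$.

**Step 2: comparing scales.** Let $E(r)=\sup_{\Omega_r}|u-\phi_r|$. Suppose that, for some $r$ and $\Theta$,

$$E(s)\le\Theta s^{2+\alpha}\quad\text{for all }s\ge r.\tag{8}$$

We claim that, for all $s\ge r$,

$$\sup_{\Omega_s}|u-\phi_r|\le C\Theta s^{2+\alpha},\qquad |\ell_r|_1\le C(s^{-2}+\Theta s^\alpha).\tag{9}$$

On the ball $B_{\sigma/4}(\sigma e_d/2)\subset\Omega_\sigma$ we have $\delta\ge\sigma/8$. Hence, for $r\le\sigma\le1/2$,
$$|\ell_\sigma-\ell_{2\sigma}|_\sigma\le C\sigma^{-1}\big(E(\sigma)+E(2\sigma)\big)\le C\Theta\sigma^{1+\alpha}.$$
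Sum over $r\le\sigma<s$, using $|\ell|_s\le(s/\sigma)|\ell|_\sigma$. This gives $|\ell_r-\ell_s|_s\le C\Theta s^{1+\alpha}$. Both parts of (9) follow, since $\delta\le2s$ on $\Omega_s$ and $|\ell_s|_1\le Cs^{-2}$.

**Step 3: the bound $E(r)\le Cr^{2+\alpha}$.** Suppose that no such constant exists. Then for each $j$ there are data satisfying (6), and a largest scale $r=r_j$, such that
$$\Theta=\Theta_j:=E(r)/r^{2+\alpha}\ge j.$$
We omit the index $j$ from the data. Since $r$ is the largest such scale, (8) and (9) hold.

Step 1 gives $E(r)\le Cr^{-2}$, so $r_j\to0$. Divide the second inequality of (9) by $\Theta$, let $j\to\infty$, and then let $s\to0$. This shows that
$$\kappa_j:=\big(1+\|\phi_r\|_{C^{2,\alpha}(B_1)}\big)/\Theta\longrightarrow0 .$$

In $B_{1/r}$, above the graph of $\gamma_j(x')=\gamma(rx')/r$, define
$$v_j(x)=\frac{(u-\phi_r)(rx)}{E(r)}.$$
This function vanishes on the graph, and we extend it by zero below. Note that $\gamma_j\to0$ in $C^2_{\rm loc}$. By (7) and (9),

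$$\sup_{B_1}|v_j|=1,\qquad v_j(z_1)=\dots=v_j(z_d)=0,\qquad |v_j(x)|\le C(1+|x|)^{2+\alpha}.\tag{10}$$

Put $m=\Theta r^\alpha$. Since $\phi_r\in C^2$, the function $v_j$ solves $F_j(D^2v_j,Dv_j,x)=0$ above the graph, where
$$F_j(M,p,x)=\frac{F\big(mM+D^2\phi_r(rx),\ mrp+D\phi_r(rx),\ rx\big)-f(rx)}{m}.$$
The operator $F_j$ satisfies (H1) with $Kr$ in place of $K$, and $F_j(0,0,0)=0$ by (7). Moreover, (H1), (H2) and (6) give

$$|F_j(M,p,x)-F_j(M,0,0)|\le Kr|p|+C|x|^\alpha\big(r^\alpha|M|+\kappa_j\big).\tag{11}$$

The right side tends to zero locally uniformly.

In particular, on any fixed ball and for large $j$, we have $v_j\in S^*(1,1)$ above the graph. Theorem A then gives $|v_j(x)|\le C'|x_d-\gamma_j(x')|$ on each fixed ball, with $C'$ independent of $j$. Together with the interior equicontinuity in (I1), this shows that a subsequence of $v_j$ converges locally uniformly in $\mathbb R^d$. The limit $v$ vanishes on $\{x_d\le0\}$ and satisfies (10).

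The functions $F_j(\cdot,0,0)$ are uniformly Lipschitz and vanish at $0$. Along a further subsequence, they converge locally uniformly to an operator $F_\infty$ satisfying (H1) and $F_\infty(0)=0$. By (11) and (I3), $F_\infty(D^2v)=0$ in $\{x_d>0\}$. Lemma 2 gives $v\equiv0$, which contradicts $\sup_{B_1}|v|=1$.

**Step 4: conclusion.** By Step 3, (8) and (9) hold for every $r$ with $\Theta=C$. Taking $s=1$ in (9) shows that $|\ell_r|_1\le C$. So along a subsequence $r\to0$, the $\ell_r$ converge to an affine function $\ell$. Put $\phi=g+\delta\ell$. Passing to the limit in (7) and (9), we get
$$\|\phi\|_{C^{2,\alpha}(B_1)}\le C,\qquad F(D^2\phi(0),D\phi(0),0)=f(0),\qquad |u(x)-\phi(x)|\le C|x|^{2+\alpha}\ \text{ in }\Omega_1 .$$
In particular $\phi(0)=u(0)$ and $D\phi(0)=Du(0)$. The second-order Taylor polynomial of $\phi$ at $0$ satisfies (1) with $k=2$, and $H(0)=D^2\phi(0)$ satisfies the equation at the boundary point. Undoing the normalization (6) and applying the reduction in Section 3 proves Theorem B. $\square$
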